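\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Dir}{\mathrm{Dir}_0}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the $L^p$-Liouville Theorems\\
for Invariant Hypoelliptic Operators in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $L^p$-Liouville theorems of Kogoj
and Lanconelli for hypoelliptic left invariant operators. It needs no Dirichlet
problem, no representation formula and no rank condition. Solutions,
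subsolutions and the sharp exponent on homogeneous groups are all covered.
\end{abstract}

\section{Introduction}

This note deals with the solutions and subsolutions of $\LL u=0$ that belong to
$L^p:=L^p(\Rn,\R)$, for a second order operator
\[
\LL:=\dive(A\nabla)+\langle b,\nabla\rangle\qquad\text{in }\Rn .
\]
The matrix $A=(a_{ij})$ and the vector $b$ have real $C^\infty$ entries, $A(x)$
is symmetric and positive semidefinite at each point, and $\trace A(0)>0$. We
work under the hypotheses of Kogoj and Lanconelli \cite{KL}.
\begin{itemize}
\item[(H1)] \emph{Hypoellipticity}: a distribution $u$ on an open subset of
$\Rn$ is smooth whenever $\LL u$ is.
\item[(H2)] \emph{Left invariance}: for some Lie group $\G=(\Rn,\circ)$ one has
$\LL\big(u(y\circ\cdot)\big)=(\LL u)(y\circ\cdot)$ for all $y\in\Rn$ and all
smooth $u$ (hence, by density, for all distributions $u$).
\end{itemize}
As in \cite{KL}, left and right translations are supposed to preserve the
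Lebesgue measure. The neutral element of $\G$ is denoted by $e$, and
\[
\LL^*\varphi=\dive(A\nabla\varphi-\varphi\, b)
\]
is the formal adjoint of $\LL$. By a \emph{subsolution} we mean a function
$u\in L^1_{\mathrm{loc}}$ such that $\int u\,\LL^*\varphi\,dx\ge0$ for all
nonnegative $\varphi\in C_0^\infty(\Rn)$.

The group $\G$ is \emph{homogeneous}, of homogeneous dimension
$Q=\sigma_1+\dots+\sigma_n$, if the maps
\[
\delta_\lambda x=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n),
\qquad\lambda>0,
\]
are automorphisms of $\G$ for some exponents $1\le\sigma_1\le\dots\le\sigma_n$.
In this case $\LL$ is called \emph{homogeneous of degree two} if
$\LL\big(u(\delta_\lambda\cdot)\big)=\lambda^2(\LL u)(\delta_\lambda\cdot)$ for
all $u$ and $\lambda$.

We give new proofs of the five theorems of \cite{KL}, with the same numbering.
The main one is the following.

\begin{theorem}\label{T1}
If $1\le p<\infty$, the only smooth solution of $\LL u=0$ in $\Rn$ that belongs
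to $L^p$ is $u\equiv0$.
\end{theorem}

Under a sign condition, smaller exponents are allowed.

\begin{theorem}\label{T2}
If $0<p<1$, the only smooth solution $u\ge0$ of $\LL u=0$ in $\Rn$ with
$u^p\in L^1$ is $u\equiv0$.
\end{theorem}

The next two statements concern subsolutions.

\begin{theorem}\label{T3}
If $1\le p<\infty$, every subsolution $u\in L^p$ satisfies $u\le0$ a.e.
\end{theorem}

\begin{theorem}\label{T4}
Suppose that $\G$ is homogeneous, with $Q\ge3$, and that $\LL$ is homogeneous
of degree two.
\begin{itemize}
\item[(i)] If $1\le p\le\frac{Q}{Q-2}$, every subsolution in $L^p$ vanishes a.e.
\item[(ii)] If $p>\frac{Q}{Q-2}$, then $L^p$ contains a subsolution $u\le0$,
$u\not\equiv0$.
\end{itemize}
\end{theorem}

The last one concerns semilinear equations.

\begin{theorem}\label{T5}
Let $f\in C^1(\R,\R)$ be increasing and vanish exactly at $0$, and put
$F(t)=\int_0^tf(s)\,ds$. If $u\in C^2(\Rn)$ satisfies $\LL u=f(u)$ and
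$F(u)\in L^1$, then $u\equiv0$.
\end{theorem}

The idea for Theorem \ref{T1} is this. For $c>0$ the truncation $(u-c)^+$ is an
integrable subsolution. By Fubini's theorem it is a solution, so it is smooth
by (H1). But it has a corner at every point where $u=c$ and $\nabla u\neq0$.
Hence $\nabla u=0$ wherever $u>0$.

\begin{remark}
The proof in \cite{KL} has two substantial ingredients. The first is a mean
value formula, obtained by solving a Dirichlet problem with barriers and
elliptic regularization, after Bony \cite{Bony}. It serves to show that
integrable $C^2$ subsolutions are solutions \cite[Proposition 4.3]{KL}. The
second is the theorem that hypoellipticity forces H\"ormander's rank condition
on a dense set, which is invoked in \cite[Lemma 4.2]{KL}. Bonfiglioli and Kogoj
\cite{BK}, who treat non-unimodular groups, also rely on the mean value formula
and on the rank condition. We know of no other proof in this generality.

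We keep from \cite{KL} the plan of passing to an integrable convex function of
$u$ and showing that it is a solution. The two ingredients are replaced by
Lemmas \ref{average} and \ref{corner}, each proved in a few lines from the
definitions. The results of \cite{BK} come at no extra cost (Remark \ref{haar}).
\end{remark}

\begin{remark}
For homogeneous $\G$ and $\LL$, it is observed in \cite{KL} that Theorems
\ref{T1} and \ref{T2} can be deduced from the Liouville theorems of Geller
\cite{Geller} and Luo \cite{Luo}. An analogue of Theorem \ref{T1} for
convolution equations on locally compact groups can be found in Chu \cite{Chu}.
None of these results is used here.
\end{remark}

\begin{remark}
Several devices below are borrowed. That truncation preserves subsolutions is a
form of Kato's inequality \cite{Kato}, and our use of it parallels the classical
fact that the fixed points of a positive contraction of $L^1$ form a lattice.
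The regularization in Section \ref{S5} and the computation in Section \ref{S7}
are those of \cite{KL}. For Theorem \ref{T4}, which \cite{KL} derives from
Folland's fundamental solution and a Riesz-type decomposition, we use rescaled
test functions in the manner of Mitidieri and Pohozaev \cite{MP} in part (i).
In part (ii) we adapt the rescaling by which Folland
\cite[Theorem 2.1]{Folland} constructs his kernel.
\end{remark}

Sections \ref{S2} and \ref{S3} contain the two lemmas, and Theorems \ref{T1}
and \ref{T2} follow at once in Section \ref{S4}. Sections \ref{S5}, \ref{S6}
and \ref{S7} treat Theorems \ref{T3}, \ref{T4} and \ref{T5} in turn. Section
\ref{S8} recalls two examples.

\section{An averaging argument}\label{S2}

\begin{lemma}\label{average}
A continuous subsolution $w\in L^1$ satisfies $\LL w=0$ in the sense of
distributions.
\end{lemma}

\begin{proof}
Fix a nonnegative $\varphi\in C_0^\infty(\Rn)$ and set
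\[
g(y):=\int w(y\circ x)\,\LL^*\varphi(x)\,dx,\qquad y\in\Rn .
\]
The function $g$ is continuous. It is nonnegative because, by (H2),
$w(y\circ\cdot)$ is a subsolution. Since $w$ and $\LL^*\varphi$ are integrable,
Fubini's theorem and the right invariance of $dy$ give
\begin{equation}\label{fubini}
\int g(y)\,dy=\Big(\int w(y)\,dy\Big)\Big(\int\LL^*\varphi(x)\,dx\Big)=0,
\end{equation}
as $\LL^*\varphi$ is the divergence of a compactly supported field. Hence
$g\equiv0$, and in particular $\int w\,\LL^*\varphi\,dx=g(e)=0$. This suffices,
every test function being a difference of two nonnegative ones.
\end{proof}

\section{A property of truncated subsolutions}\label{S3}

For $u\in C^2(\Rn)$ and $F\in C^2(\R)$ the chain rule reads
\begin{equation}\label{chain}
\LL(F(u))=F'(u)\,\LL u+F''(u)\,\langle A\nabla u,\nabla u\rangle .
\end{equation}

\begin{lemma}\label{corner}
Let $u\in C^2(\Rn)$ satisfy $\LL u\ge0$, and let $c\in\R$. If $w:=\max\{u,c\}$
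differs from an $L^1$ function by a constant, then $\nabla u=0$ at every point
where $u=c$.
\end{lemma}

\begin{proof}
The functions $F_\eps(t)=\frac12\big(t+c+\sqrt{(t-c)^2+\eps^2}\big)$, $\eps>0$,
are smooth, increasing and convex, so $\LL(F_\eps(u))\ge0$ by \eqref{chain}.
Since $F_\eps(u)\to w$ uniformly as $\eps\to0$, $w$ is a subsolution. Lemma
\ref{average}, applied to $w$ minus a constant, gives $\LL w=0$. By (H1) the
continuous function $w$ is smooth.

If $u(x_0)=c$, both $w$ and $w-u$ attain their minimum at $x_0$. Their
gradients vanish there, and therefore $\nabla u(x_0)=0$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that, for $1\le p<\infty$,
\begin{equation}\label{smoothcase}
u\in C^2(\Rn)\cap L^p,\quad\LL u\ge0\quad\Longrightarrow\quad u\le0 .
\end{equation}
The theorem follows by applying this to $u$ and $-u$. For each $c>0$,
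\[
0\le\max\{u,c\}-c\le c^{1-p}|u|^p\in L^1 .
\]
By Lemma \ref{corner}, $\nabla u=0$ wherever $u>0$. Thus the $C^1$ function
$(u^+)^2$ has gradient $2u^+\nabla u\equiv0$. So $u^+$ is a constant belonging
to $L^p$, that is, $u^+\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For each $c>0$,
\[
|\max\{-u,-c\}|=\min\{u,c\}\le c^{1-p}u^p\in L^1 .
\]
Lemma \ref{corner}, applied to $-u$ at the levels $-c$, shows that $\nabla u=0$
wherever $u>0$. Thus $u^2$ is constant, and $u^p\in L^1$ forces $u\equiv0$.
\end{proof}

\begin{remark}\label{haar}
So far the invariance of the Lebesgue measure has been used only in
\eqref{fubini}. Without that assumption, \eqref{fubini} still holds if $dy$ is
replaced by a right Haar measure $\rho$ of $\G$, with $dx$ and $\LL^*$
unchanged. Moreover $\rho(\Rn)=\infty$, because $\G$ is not compact. Hence the
same proofs give Theorems \ref{T1} and \ref{T2} and statement
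\eqref{smoothcase} in $L^p(\Rn,\rho)$, for any Lie group on $\Rn$. These are
the main theorems of \cite{BK}.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S5}

It only remains to regularize. For a distribution $v$ on $\Rn$ and
$\psi\in C_0^\infty(\Rn)$, let $v_\psi(x)$ be the value of $v$ on the test
function $z\mapsto\psi(z\circ x^{-1})$. The function $v_\psi$ is smooth, and it
has compact support if $v$ does. For $v\in L^1_{\mathrm{loc}}$,
\[
v_\psi(x)=\int v(z)\,\psi(z\circ x^{-1})\,dz=\int v(y\circ x)\,\psi(y)\,dy .
\]
The last expression yields
\begin{equation}\label{reg}
\|v_\psi\|_{p}\le\|\psi\|_{1}\|v\|_{p}\quad(1\le p\le\infty),
\qquad\quad \LL(v_\psi)=(\LL v)_\psi .
\end{equation}
Indeed, the estimate is Minkowski's inequality combined with the left
invariance of $dx$. The identity follows from (H2) when $v$ is smooth. It
extends to all distributions by density, since $v\mapsto v_\psi$ is continuous
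in $\mathcal D'(\Rn)$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u\in L^p$ be a subsolution and $\psi\ge0$ a test function. By \eqref{reg},
$u_\psi\in L^p$ and $\LL(u_\psi)\ge0$, so $u_\psi\le0$ by \eqref{smoothcase}.
In particular $\int u\,\psi\,dx=u_\psi(e)\le0$. As $\psi$ is arbitrary, $u\le0$
a.e.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}

By transposition, $\LL^*$ is homogeneous of degree two as well. Letting
$\lambda\to0$ in $(\LL^*1)(x)=\lambda^2(\LL^*1)(\delta_\lambda x)$, we see that
it has no term of order zero:
\begin{equation}\label{nozero}
\LL^*1=0 .
\end{equation}

\begin{proof}[Proof of (i)]
Let $u\in L^p$ be a subsolution. Take a nonnegative $\chi\in C_0^\infty(\Rn)$
equal to $1$ near the origin, and put $\chi_R=\chi(\delta_{1/R}\,\cdot)$. By
\eqref{nozero}, the compact set $K=\operatorname{supp}\LL^*\chi$ does not
contain the origin. Let $\varphi$ be a test function with $0\le\varphi\le1$.
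For large $R$ we have $\varphi\le\chi_R$, and so, by H\"older's inequality with
$\frac1p+\frac1{p'}=1$,
\[
0\le\int u\,\LL^*\varphi\,dx\le\int u\,\LL^*\chi_R\,dx
\le R^{\,Q(1-\frac1p)-2}\,\|\LL^*\chi\|_{p'}\,\|u\|_{L^p(\delta_RK)} .
\]
The exponent of $R$ is nonpositive, since $p\le\frac Q{Q-2}$. The last factor
tends to $0$ as $R\to\infty$, since $\delta_RK$ eventually leaves every bounded
set. Thus $\LL u=0$, and $u=0$ a.e.\ by (H1) and Theorem \ref{T1}.
\end{proof}

For (ii) we need a fundamental solution, but no information on its sign or its
pointwise decay. We write $\Dir$ for the Dirac mass at the origin.

\begin{lemma}\label{fundamental}
There are a compactly supported distribution $T$ and a function $g$, belonging
to $L^p$ for all $p>\frac Q{Q-2}$, such that $\LL(T+g)=\Dir$.
\end{lemma}

\begin{proof}
We first solve the equation near the origin. Choose $j$ with $a_{jj}(0)>0$ and
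put $q(x)=x_j^2/a_{jj}(0)$. Then $\LL^*q(0)=2$, so $\LL^*q\ge1$ in an open ball
$V$ centered at $0$. If $\varphi\in C_0^\infty(V)$ and $M>\sup|\LL^*\varphi|$,
then $\LL^*(Mq\pm\varphi)>0$ in $V$. Because of \eqref{nozero} and $A\ge0$, the
functions $Mq\pm\varphi$ have no maximum point inside $V$. Hence
$\pm\varphi(0)\le M\max_{\partial V}q$, and consequently
\[
|\varphi(0)|\le\big(\max_{\partial V}q\big)\,\sup|\LL^*\varphi|
\qquad\text{for all }\varphi\in C_0^\infty(V).
\]
By the Hahn--Banach theorem, the functional $\LL^*\varphi\mapsto\varphi(0)$
extends to a distribution $E$ on $V$, and $\LL E=\Dir$ in $V$. By (H1), $E$ is
smooth away from $0$. Multiplying $E$ by a function of $C_0^\infty(V)$ equal to
$1$ near $0$, we get a compactly supported distribution $T$ with
\[
\LL T=\Dir+h,\qquad h\in C_0^\infty(\Rn).
\]

We now remove $h$ by rescaling. Let $Sv:=2^{2-Q}v(\delta_{1/2}\,\cdot)$. The
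homogeneity of $\LL$ gives
\begin{equation}\label{rescale}
\LL(S^mT)=\Dir+2^{-mQ}\,h(\delta_{2^{-m}}\,\cdot),\qquad m=0,1,2,\dots
\end{equation}
In particular $k:=ST-T$ has $\LL k\in C^\infty$, so $k\in C_0^\infty(\Rn)$ by
(H1). Since
\[
\|S^ik\|_p=2^{\,i(2-Q+Q/p)}\|k\|_p ,
\]
the series $g:=\sum_{i\ge0}S^ik$ converges in $L^p$ for all $p>\frac Q{Q-2}$.
Therefore $S^mT=T+\sum_{i<m}S^ik$ tends to $T+g$ as a distribution. The last
term of \eqref{rescale} tends to $0$ uniformly, and the lemma follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Take a test function $\psi\ge0$, $\psi\not\equiv0$, and let $u:=T_\psi+g_\psi$.
Here $T_\psi\in C_0^\infty(\Rn)$. By \eqref{reg}, $u\in L^p$ for all
$p>\frac Q{Q-2}$ and
\[
\LL u(x)=(\Dir)_\psi(x)=\psi(x^{-1}) .
\]
Thus $u$ is a subsolution and $u\not\equiv0$. Finally, $u\le0$ by
\eqref{smoothcase}.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{S7}

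By \eqref{chain} and $f'\ge0$, the integrable $C^2$ function $F(u)$ satisfies
\[
\LL(F(u))=f(u)^2+f'(u)\,\langle A\nabla u,\nabla u\rangle\ge f(u)^2\ge0 .
\]
The left-hand side vanishes by Lemma \ref{average}. Hence $f(u)\equiv0$, that
is, $u\equiv0$.\qed

\section{Some examples}\label{S8}

The following examples are taken from \cite{KL,BK}, where more can be found.

\subsection{}
The heat operator $\Delta-\partial_t$ in $\R^N\times\R$ satisfies (H1), and
(H2) for the Euclidean translations. It is homogeneous of degree two for
$\delta_\lambda(x,t)=(\lambda x,\lambda^2t)$, so that $Q=N+2$. All five
theorems hold, and the threshold in Theorem \ref{T4} is $p=1+\frac2N$.

\subsection{}
Let $A_0$ and $B$ be constant $N\times N$ matrices, with $A_0$ symmetric and
positive semidefinite, and suppose that $\int_0^te^{-sB}A_0\,e^{-sB^T}ds$ is
positive definite for all $t>0$. Then the Kolmogorov operator
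\[
\dive_x(A_0\nabla_x)+\langle Bx,\nabla_x\rangle-\partial_t
\]
is hypoelliptic and left invariant for the law
$(x,t)\circ(x',t')=(x'+e^{-t'B}x,\,t+t')$; see \cite{LP}. If $\trace B=0$,
Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T5} hold as stated. For
arbitrary trace, Remark \ref{haar} applies with
$d\rho=e^{t\trace B}\,dx\,dt$.

\end{document}
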